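\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\breve{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Maximal Entangling Power and Berry Phase in a $d^{2}\times d^{2}$ Yang-Baxter System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension $d\ge2$, an explicit unitary solution $\R(x)$ of the
Yang-Baxter equation with $\R(1)=1$ is constructed. The single gate $B=\R(0)$
generates every pure two-qudit state from a product state, up to local
unitaries. For $d\not\equiv2\pmod 4$ it is a perfect tensor, so no unitary gate
has a larger entangling power. For two qutrits this raises the normalized
entangling power from at most $3/4$, for the matrix of Sun, Xue and Wang, to $1$.
In the remaining dimensions we reach $1-1/(d^{2}-1)$. We also prove that no
regular unitary solution is perfect, or even dual-unitary, at a finite value of
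its additive spectral parameter. For odd $d$ the associated Hamiltonian reduces
to a one-qudit problem, from which the Berry phases are obtained.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation (YBE) arose in the exact solution of many-body and
lattice models \cite{yang,baxter}. Its unitary solutions are also quantum gates
\cite{kl}, and when their parameters are driven around a loop they define
Hamiltonians whose entangled eigenstates carry a Berry phase \cite{berry,ckg}.
The strength of a gate on two $d$-level systems (qudits) is measured by its
entangling power, the mean linear entropy that it creates from random product
states \cite{zzf,zanardi}. We divide this quantity by its upper bound
$(d-1)/(d+1)$ and call the ratio $\E$. Gates with $\E=1$ are known as perfect
tensors, and their Choi states are absolutely maximally entangled states of four
qudits. Such gates exist for every $d\geq3$ \cite{clarisse,euler}, whereas
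$\E\le2/3$ for $d=2$ \cite{zzf,rezakhani}.

Chen, Xue and Ge \cite{cxg} proposed a Yang-Baxter matrix that was to generate
all pure two-qudit states with the help of local unitaries. They proved this for
$d=2$ and gave numerical evidence for $d=3,4$. Sun, Xue and Wang \cite{sxw}
added two phases to the $9\times9$ case, carried the generation statement over
to it, and computed the Berry phases. These matrices are diagonal in a product
basis, which limits them to $\E\le d/(d+1)$. The same limit applies to a single
Gaussian matrix \cite{gj,gr14} and to its Yang-Baxterization \cite{fz,rowell16}.
Recently Duran \cite{duran} found $\E\approx0.796$ for the spin-1 rational
solution, and proved that the spin-$s$ solutions approach $\E=1$ as
$s\to\infty$. He also showed that $n$ independent traceless generators of a Lie
symmetry force $\E\le1-n/[2(d^{2}-1)]$. Among constant solutions, the affine
involutive Latin solutions of Ref.~\cite{latin} are perfect tensors, and a
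perfect example with $d=4$ is used in Ref.~\cite{wang}. They can be
Yang-Baxterized, but they exist only when $d$ is a product of factors $p^{p}$
with $p$ prime. Galindo and Rowell \cite{gr26} have recently constructed large
families of constant solutions from quadratic phases and from the quaternionic
representation \cite{rowell11}, with a view to classification and link
invariants. The question treated here is how large $\E$ can be, in a given
dimension, for a solution that depends on a spectral parameter and is regular,
meaning that it starts from the identity. We obtain three results.
\begin{itemize}
\item[(a)] For each $d\ge2$ there is a regular unitary solution $\R(x)$,
analytic for real $x\ge0$, whose member $B=\R(0)$ has
\begin{equation}\label{main}
\E(B)=\begin{cases}1,& d\not\equiv2 \pmod 4,\\[2pt]
1-\dfrac{1}{d^{2}-1},& d\equiv2\pmod 4.\end{cases}
\end{equation}
\item[(b)] For each $d\geq2$, every pure two-qudit state equals
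$B(|0\rangle\otimes|\phi\rangle)$ for some $|\phi\rangle$, up to local
unitaries. The corresponding statement for the matrix of Ref.~\cite{cxg} is
false when $d\ge5$.
\item[(c)] Every continuously differentiable regular unitary solution with a
real additive parameter $\lambda$ obeys $1-\E\ge e^{-C_0|\lambda|}$, with an
explicit constant $C_0$. Thus $\E=1$ is possible only as $|\lambda|\to\infty$,
which is how it occurs in (a), where $x=e^{-\lambda}$.
\end{itemize}
The elementary factors of our construction are known, and for odd $d$ the
constant matrix $B$ is of the kind studied in Ref.~\cite{gr26}. Quadratic phases
have also been used to build perfect tensors without reference to the YBE
\cite{rather,gg}. To our knowledge, statements (a) and (c) are new.

Section \ref{sec2} builds the solutions, computes their entangling power and
establishes (a)--(c), with the $9\times9$ case written out. Section \ref{sec3}
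derives the Hamiltonian and the Berry phases for odd $d$, followed by two
examples. Section \ref{sec4} collects the conclusions, and the Appendix proves
the star-triangle relation that we use.

\section{Unitary solutions of the Yang-Baxter equation and entangling power}\label{sec2}

Let $\R_{i}$ denote a two-qudit matrix acting on sites $i$ and $i+1$. We look
for unitary matrices satisfying
\begin{equation}\label{ybe}
\R_{i}(x)\R_{i+1}(xy)\R_{i}(y)=\R_{i+1}(y)\R_{i}(xy)\R_{i+1}(x),
\qquad \R(1)=1,
\end{equation}
for all real $x,y\ge0$. At $x=y=0$ this is the braid relation for $B=\R(0)$.

We take $\R(x)=\prod_{j}\breve r^{(j)}(x)$, where each factor is a function of
one operator, and these operators commute with each other. Suppose that there is
a permutation $\pi$ with two properties: $\breve r^{(j)}_{i}$ commutes with
$\breve r^{(k)}_{i+1}$ whenever $k\ne\pi(j)$, and each pair
$(\breve r^{(j)}_{i},\breve r^{(\pi(j))}_{i+1})$ satisfies Eq.~(\ref{ybe}).
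Operators from different pairs then commute, both sides of Eq.~(\ref{ybe})
factorize over the pairs, and $\R$ is a solution. Two kinds of factor will be
needed.

The first kind is that of Fateev and Zamolodchikov \cite{fz}. Let $d\ge3$ be
odd, $\omega=e^{2\pi i/d}$ and $\eta=\omega^{(d+1)/2}$, so that
$\eta^{2}=\omega$. Define a function on the $d$-th roots of unity by
\begin{equation}\label{f}
f(1;x)=1,\qquad f(\omega z;x)=\frac{x+\eta z}{1+x\eta z}\,f(z;x).
\end{equation}
The definition is consistent because
$\prod_{z}(x+\eta z)=1+x^{d}=\prod_{z}(1+x\eta z)$. For $x\geq0$ one has
$|f|=1$, and $f(z;1)=1$. If $u,v$ are unitary, $u^{d}=v^{d}=1$ and
$uv=\omega^{\pm1}vu$, then (see the Appendix)
\begin{equation}\label{str}
f(u;x)f(v;xy)f(u;y)=f(v;y)f(u;xy)f(v;x).
\end{equation}

The second kind comes from Hermitian matrices $M,M'$ with the Hecke relations
\begin{equation}\label{hecke}
M^{2}=M'^{2}=\beta,\qquad MM'M-M=M'MM'-M'.
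\end{equation}
Multiplying out gives
\[
(1+aM)(1+cM')(1+bM)-(1+bM')(1+cM)(1+aM')=(a+b-c+abc)(M-M').
\]
The function $t(x)=(1-x)/(1+x)$ obeys $t(xy)[1+t(x)t(y)]=t(x)+t(y)$. The
right-hand side therefore vanishes for $a=it(x)$, $b=it(y)$, $c=it(xy)$, and the
unitary matrices
\begin{equation}\label{r}
\breve r(M;x)=\frac{1+it(x)M}{\sqrt{1+\beta\, t(x)^{2}}}
\end{equation}
and $\breve r(M';x)$ form a pair satisfying Eq.~(\ref{ybe}).

Two anticommuting involutions satisfy Eq.~(\ref{hecke}) with $\beta=1$. The case
$\beta=3$ is the quaternionic representation of Goldschmidt and Jones
\cite{rowell11}. Let $\sigma_{b}$ and $\sigma'_{b}$ ($b\in\mathbb{Z}_3$) be two
triples that each multiply like the Pauli matrices. Assume that $\sigma_{b}$
commutes with $\sigma'_{b}$ and anticommutes with $\sigma'_{c}$ for $c\ne b$. Put
$M=\sum_b\sigma_{b}$ and $M'=\sum_b\sigma'_{b}$. Then $M^2=M'^2=3$, and
$M\sigma'_{b}=\sigma'_{b}(2\sigma_{b}-M)$ gives
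\[
MM'M-M=-M-M'+2i\sum_{b}\sigma'_{b}(\sigma_{b+2}-\sigma_{b+1}).
\]
By the anticommutation rules the last sum is unchanged under
$\sigma\leftrightarrow\sigma'$, which proves Eq.~(\ref{hecke}).

Before choosing the operators we put the entangling power in a convenient form.
Let $X|m\rangle=|m+1\rangle$ and $Z|m\rangle=e^{2\pi im/d}|m\rangle$. By Weyl
operators we mean the matrices $X^{a}Z^{b}$, or their tensor products when the
qudit is composed of smaller ones. Write $\tau$ for the normalized trace,
$\tau_{k}$ for the normalized partial trace over site $k$, and
$\|Y\|^{2}=\tau(Y^{\dagger}Y)$. The $d^{2}$ Weyl operators $P$ are orthonormal
in this norm. For a gate $U$ define
\begin{equation}\label{Lambda}
\Lambda_{1}=\sum_{P\ne1}\big\|\tau_{2}\big(U(P\otimes1)U^{\dagger}\big)\big\|^{2},\qquad
\Lambda_{2}=\sum_{P\ne1}\big\|\tau_{1}\big(U(P\otimes1)U^{\dagger}\big)\big\|^{2}.
\end{equation}
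Zanardi's formula \cite{zanardi} states that the mean linear entropy is
$\frac{d^{2}}{(d+1)^{2}}(1+d^{-2}-p_{1}-p_{2})$, where $p_{k}$ is the purity of
the Choi state of $U$ reduced to the first input and the $k$-th output. For
$k=1$ this reduced state is
$d^{-2}\sum_{P}\bar P\otimes\tau_{2}(U(P\otimes1)U^{\dagger})$, and for $k=2$
one replaces $\tau_2$ by $\tau_1$. Hence $p_{k}=(1+\Lambda_{k})/d^{2}$, and
\begin{equation}\label{ep}
\E(U)=1-\frac{\Lambda_{1}+\Lambda_{2}}{d^{2}-1}.
\end{equation}
A gate with $\Lambda_{1}=0$ is called dual-unitary. A gate that is diagonal in a
product basis fixes the $d-1$ nontrivial Weyl operators diagonal in that basis,
so it has $\E\le d/(d+1)$.

Our gates $B$ will be Clifford gates, which map Weyl operators to Weyl
operators:
\begin{equation}\label{cliff}
B(P\otimes1)B^{\dagger}\propto L(P)\otimes N(P).
\end{equation}
Modulo phases, $L$ and $N$ are group homomorphisms. In this case $\Lambda_{1}$
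counts the $P\neq1$ with $N(P)=1$, and $\Lambda_{2}$ counts those with $L(P)=1$.
Thus $B$ is perfect exactly when $L$ and $N$ are both injective. We now give
four realizations.

\medskip\noindent(i) \emph{Odd $d$.} Let $u^{(1)}=X\otimes Z$,
$u^{(2)}=Z\otimes X$ and
\begin{equation}\label{Rodd}
\R(x)=f(u^{(1)};x)\,f(u^{(2)};x).
\end{equation}
Since $ZX=\omega XZ$, the operators $u^{(1)}$ and $u^{(2)}$ commute. On
neighbouring bonds, $u^{(j)}_{i}$ and $u^{(k)}_{i+1}$ commute for $j\ne k$, and
commute up to $\omega^{\pm1}$ for $j=k$. By Eq.~(\ref{str}), $\R$ is a solution,
with $\pi$ the identity. For $P=X^{a}Z^{b}$ we have
\begin{equation}\label{conj}
\R(P\otimes1)\R^{\dagger}=
\frac{f(u^{(1)};x)}{f(\omega^{b}u^{(1)};x)}\,
\frac{f(u^{(2)};x)}{f(\omega^{-a}u^{(2)};x)}\,(P\otimes1).
\end{equation}
At $x=0$, Eq.~(\ref{f}) gives $f(\omega^{b}z;0)/f(z;0)\propto z^{b}$, and so
\begin{equation}
B(X^{a}Z^{b}\otimes1)B^{\dagger}\propto X^{a-b}Z^{a+b}\otimes X^{a}Z^{-b}.
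\end{equation}
The maps $L$ and $N$ have determinants $2$ and $-1$. Both are invertible modulo
$d$, and $B$ is perfect.

\medskip\noindent(ii) \emph{$d=4$.} Regard each qudit as two qubits, with Pauli
matrices $I,X,Y,Z$. Let $\R(x)=\prod_{j=1}^{4}\breve r(M^{(j)};x)$, with
$\beta=1$ and
\begin{equation}
M^{(1)}=XI\otimes XI,\quad M^{(2)}=ZI\otimes ZZ,\quad
M^{(3)}=XX\otimes IX,\quad M^{(4)}=IZ\otimes IZ.
\end{equation}
These four involutions commute. The right half of $M^{(j)}$ anticommutes with
the left half of $M^{(k)}$ exactly when $k=\pi(j)$, where $\pi=(12)(34)$, so
$\R$ is a solution. Conjugation by $\breve r(M;0)$ fixes a Pauli string that
commutes with $M$, and multiplies one that anticommutes with it by $iM$. Up to
signs, Eq.~(\ref{cliff}) therefore reads
\begin{equation}
XI\mapsto YI\otimes ZZ,\quad IX\mapsto IY\otimes IZ,\quad
ZI\mapsto ZX\otimes XX,\quad IZ\mapsto XY\otimes IX.
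\end{equation}
The four left halves are independent, and so are the four right halves. Hence
$B$ is perfect.

\medskip\noindent(iii) \emph{$d=8$.} Regard each qudit as three qubits, and
introduce the binary matrices
\begin{equation}
A=\begin{pmatrix}1&1&1\\1&0&0\\1&1&0\end{pmatrix},\qquad
C=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}.
\end{equation}
Modulo 2 they satisfy
\begin{equation}\label{AC}
AA^{T}=\begin{pmatrix}1&1&0\\1&1&1\\0&1&0\end{pmatrix},\qquad
AA^{T}+CC^{T}=1,\qquad
CA^{T}=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.
\end{equation}
The $j$-th row $s_{j}$ of $(A\,|\,C)$ marks a subset of the six qubits. Let
$\sigma^{(j)}_{1}$ and $\sigma^{(j)}_{3}$ be the products of $X$ and of $Z$ over
this subset, and let $\sigma^{(j)}_{2}=i\sigma^{(j)}_{1}\sigma^{(j)}_{3}$. By the
second relation in Eq.~(\ref{AC}), the subsets have odd sizes and even overlaps,
so these are three mutually commuting Pauli triples. By the third relation,
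subset $j$ on one bond meets subset $k$ on the next in an odd number of qubits
exactly when $k=j+1$ modulo 3. In that case the two triples obey the
quaternionic rules above, and otherwise they commute. Hence
\begin{equation}
\R(x)=\prod_{j=1}^{3}\breve r\big(\sigma^{(j)}_{1}+\sigma^{(j)}_{2}+\sigma^{(j)}_{3};x\big),
\qquad\beta=3,
\end{equation}
is a solution, with $\pi=(123)$.

To find $L$ and $N$, label $I,X,Z,Y$ by the elements $0,1,\xi,\xi^{2}$ of the
field $\mathbb{F}_{4}$, where $\xi^{2}=\xi+1$. Pauli strings modulo phases
become row vectors $q\in\mathbb{F}_4^6$, and products become sums. Conjugation
by $\breve r(M;0)=(1+iM)/2$ sends
$\sigma_{1}\to\sigma_{3}\to\sigma_{2}\to\sigma_{1}$, so the $j$-th factor
multiplies the line $\mathbb{F}_{4}s_{j}$ by $\xi$. It fixes every $q$ with
$q\cdot s_{j}=0$, because such a string commutes with the triple. Since the
$s_{j}$ are orthonormal, $B$ acts as
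$q\mapsto q+\xi^{2}\sum_{j}(q\cdot s_{j})s_{j}$. Taking $q=(p\,|\,0)$ gives
\begin{equation}\label{LN8}
L(p)=p\,(1+\xi^{2}A^{T}A),\qquad N(p)=\xi^{2}p\,A^{T}C .
\end{equation}
The map $N$ is invertible because $CA^{T}$ is. From Eq.~(\ref{AC}),
$\det(z+AA^{T})=z^{3}+z+1$, and hence
$\det(1+\xi^{2}A^{T}A)=\xi^{6}(\xi^{3}+\xi+1)=\xi\ne0$. So $L$ is invertible as
well, and $B$ is perfect. (The action on labels is a linear solution of the
braid relation. Our choice was guided by the quantum Weyl algebra solutions of
Ref.~\cite{ft}.)

\medskip\noindent(iv) \emph{$d=2$.} Take $\R(x)=\breve r(X\otimes Z;x)$ with
$\beta=1$, which is the familiar Bell-matrix solution \cite{kl,ckg}. Here
$X\mapsto X\otimes I$, $Y\mapsto Z\otimes Z$ and $Z\mapsto Y\otimes Z$. Thus $L$
is injective, while $N$ has kernel $\{I,X\}$.

\medskip
For general $d$ we use tensor products of these solutions, under which the
kernels of $L$ and $N$ multiply. Every $d\not\equiv2\pmod4$ is an odd number
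times a product of 4's and 8's, and then $\Lambda_{1}=\Lambda_{2}=0$. If $d$ is
twice an odd number, then $\Lambda_{1}=1$ and $\Lambda_{2}=0$. With
Eq.~(\ref{ep}) this proves statement (a). By continuity, $\E(\R(x))$ takes every
value from $0$ to $\E(B)$ as $x$ runs from $1$ to $0$.

In every dimension the value (\ref{main}) exceeds the bound of
Ref.~\cite{duran} for gates with a non-Abelian Lie symmetry, which have $n\ge3$.
For $d=2$ it is the maximum $2/3$ over all gates. For $d=6,10,\dots$ it is the
maximum over all Clifford gates. Indeed, a Clifford gate permutes the Weyl
operators of order two, and acts on them as some two-qubit Clifford gate does.
That gate has $\E\le2/3$, so these operators alone contribute at least $1$ to
$\Lambda_{1}+\Lambda_{2}$.

We turn to the states that $B$ generates. Let $\mathcal{Z}$ be the group of the
$d$ diagonal Weyl operators. In each of the cases (i)--(iv), the operators
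$N(z)$ with $z\in\mathcal{Z}$ commute with each other: they are powers of $Z$ in
(i) and (iv), and strings of $X$ in (ii) and (iii). The $L(z)$ then commute too,
because the products $L(z)\otimes N(z)$ do. For the generator $z$ of each cyclic
factor of $\mathcal Z$, of order $k$, choose the phases so that
$B(z\otimes1)B^{\dagger}=L(z)\otimes N(z)$ and $N(z)^{k}=1$. This forces
$L(z)^k=1$, so $L$ and $N$ extend to unitary representations of $\mathcal{Z}$.
For $z\ne1$ both $L(z)$ and $N(z)$ are nontrivial Weyl operators, hence
traceless, and both representations are therefore the regular one. Each has an
orthonormal eigenbasis labelled by the $d$ characters $\chi$ of $\mathcal{Z}$.

The gate $B$ maps the invariant subspace of the operators $z\otimes1$, which is
$|0\rangle\otimes\mathbb{C}^{d}$, onto that of the operators
$L(z)\otimes N(z)$, which is spanned by the vectors
$|\chi\rangle_{L}|\bar\chi\rangle_{N}$. For any Schmidt coefficients
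$\kappa_{\chi}$ there is thus a state $|\phi\rangle$ with
\begin{equation}
B\big(|0\rangle\otimes|\phi\rangle\big)=\sum_{\chi}\kappa_{\chi}\,|\chi\rangle_{L}|\bar\chi\rangle_{N}.
\end{equation}
Every pure two-qudit state is locally equivalent to one of these.

For comparison, the matrix of Ref.~\cite{cxg} is
$e^{i\theta}(1-\Pi)+e^{-i\theta}\Pi$ with $\Pi=d^{-1}\sum_{k}X^{k}\otimes X^{k}$,
and that of Ref.~\cite{sxw} is locally equivalent to its $d=3$ case. In a
suitably labelled product of eigenbases of $X$ it is diagonal, with entries
$D_{jj}=e^{-i\theta}$ and $D_{jk}=e^{i\theta}$ for $j\ne k$. This gives
$\E\le3/4$ for $d=3$. A product state with amplitudes $a_{j}b_{k}$ is mapped to
$a_{j}D_{jk}b_{k}$, which is maximally entangled only if this matrix is
$d^{-1/2}$ times a unitary. Its row and column norms then force
$|a_{j}|^{2}=|b_{k}|^{2}=1/d$, and orthogonality of the rows forces
$d-2+2\cos2\theta=0$. This condition was found in Ref.~\cite{cxg} for the input
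$|00\rangle$, and we see that no other product input avoids it. It has no
solution for $d\ge5$, which completes statement (b).

For two qutrits the whole curve can be written down. Put
$M^{(j)}=u^{(j)}+u^{(j)\dagger}$, so that $(M^{(j)})^{2}=M^{(j)}+2$. From
Eq.~(\ref{f}),
\begin{equation}\label{vartheta}
f(\omega;x)=f(\omega^{2};x)=\frac{x+\omega^{2}}{1+x\omega^{2}}\equiv e^{i\vartheta},
\end{equation}
and Eq.~(\ref{Rodd}) becomes the $9\times9$ matrix
\begin{equation}\label{R9}
\R(x)=\rho^{2}\,(b+aM^{(1)})(b+aM^{(2)}),\qquad
a=1-x,\quad b=\omega^{2}-\omega x,\quad
\rho=\frac{1-\omega^{2}}{3(1+x\omega^{2})}.
\end{equation}
Up to an overall phase, its perfect member has the entries
\begin{equation}
\langle m'n'|B|mn\rangle=\tfrac13\,\omega^{(m'-m)^{2}+(n'-n)^{2}+m'n'-mn}.
\end{equation}
Let $y_{j}=[1+2\cos(\vartheta-2\pi j/3)]/3$. The coefficient of $z^{j}$ in
$f(z;x)/f(\omega^{\pm1}z;x)$ has modulus $|y_{\pm j}|$. In Eq.~(\ref{conj}), the
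term $(u^{(1)})^{j}(u^{(2)})^{k}(P\otimes1)$ survives $\tau_{2}$ only if $j=k=0$,
and survives $\tau_{1}$ only if $P\propto X^{-j}Z^{-k}$. Summing over $P$ gives
$\Lambda_{1}=4y_{0}^{2}+4y_{0}^{4}$ and $\Lambda_{2}=4y_{1}^{2}y_{-1}^{2}$. Since
$y_{1}y_{-1}=y_{0}(y_{0}-1)$, we obtain
\begin{equation}\label{E9}
\E(\R(x))=1-y_{0}^{2}\,(1-y_{0}+y_{0}^{2}),\qquad y_{0}=\frac{x}{1-x+x^{2}}.
\end{equation}
With $x=e^{-\lambda}$, the deficit $1-\E$ decays as $e^{-2\lambda}$ for
$\lambda\to\infty$.

It remains to show that no regular solution can close this deficit at finite
$\lambda$. In any dimension, let $R(\lambda)$ be unitary and continuously
differentiable for real $\lambda$, with $R(0)=1$ and
\begin{equation}
R_{12}(\lambda)R_{23}(\lambda+\mu)R_{12}(\mu)=R_{23}(\mu)R_{12}(\lambda+\mu)R_{23}(\lambda).
\end{equation}
The operator $h=R'(0)$ is anti-Hermitian. Differentiating in $\mu$ at $\mu=0$
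gives Sutherland's equation \cite{sutherland}. After multiplication by
$R_{12}^{\dagger}$ on the left and $R_{23}^{\dagger}$ on the right, it reads
\begin{equation}\label{suth}
(R'R^{\dagger})_{23}+R_{23}h_{12}R_{23}^{\dagger}
=R_{12}^{\dagger}h_{23}R_{12}+(R^{\dagger}R')_{12},
\end{equation}
with all matrices taken at $\lambda$. Define a linear map on one-qudit operators
by
\begin{equation}
\Delta(Y)=\tau_{2}\big(R(Y\otimes1)R^{\dagger}\big)-\tau(Y)1 .
\end{equation}
Its squared Hilbert-Schmidt norm is $\sum_{P}\|\Delta(P)\|^{2}=\Lambda_{1}$.
Applying $\tau_{3}$ to Eq.~(\ref{suth}) yields
\begin{equation}\label{flow}
R^{\dagger}R'=k+c\otimes1+1\otimes g-R^{\dagger}(1\otimes c)R,
\end{equation}
where $k=(\mathrm{id}\otimes\Delta)(h)$, $c=\tau_{2}(h)$ and
$g=\tau_{2}(R'R^{\dagger})$. We insert this into
$\Delta'(Y)=\tau_{2}\big(R\,[R^{\dagger}R',Y\otimes1]\,R^{\dagger}\big)$. The
term $1\otimes g$ commutes with $Y\otimes1$. The last term of Eq.~(\ref{flow})
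produces $\tau_{2}$ of a commutator with $1\otimes c$, which vanishes. What
remains is
\begin{equation}\label{dDelta}
\Delta'(Y)=\Delta([c,Y])+\tau_{2}\big(R\,[k,Y\otimes1]\,R^{\dagger}\big).
\end{equation}
Because $c$ is anti-Hermitian, the map $Y\mapsto[c,Y]$ is skew-adjoint, and the
first term does not contribute to $\Lambda_{1}'$. For the second term we use
that $\tau_{2}$ does not increase the norm, and that
\[
\sum_{P}\|[k,P\otimes1]\|^{2}=2d^{2}\big(\|k\|^{2}-\|\tau_{1}(k)\|^{2}\big)
\le2d^{2}\|k\|^{2}\le2d^{2}\|h\|^{2}\Lambda_{1}.
\]
The last step holds because the operator norm of $\Delta$ is at most
$\sqrt{\Lambda_1}$. The Cauchy-Schwarz inequality now gives
$|\Lambda_{1}'|\le2\sqrt2\,d\,\|h\|\,\Lambda_{1}$. As $\Lambda_{1}(0)=d^{2}-1$,
Gr\"onwall's inequality and Eq.~(\ref{ep}) lead to
\begin{equation}\label{nogo}
1-\E(R(\lambda))\ \ge\ \frac{\Lambda_{1}(\lambda)}{d^{2}-1}\ \ge\
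\exp\!\big(-2\sqrt2\,d\,\|h\|\,|\lambda|\big).
\end{equation}
This is statement (c), and it excludes dual unitarity at finite $\lambda$ as
well. In particular, a solution that is regular and unitary on the whole circle
$x=e^{i\theta}$, as in Refs.~\cite{cxg,sxw}, stays a finite distance below
$\E=1$. This is the reason for taking $x$ real in Eq.~(\ref{ybe}).

\section{Hamiltonian and Berry phase}\label{sec3}

In this section $d$ is odd. Let $K=\mathrm{diag}(n_{0},\dots,n_{d-1})$ have
integer entries, and put $\mathcal{K}=K\otimes1+1\otimes K$ and
$W(t)=e^{-i\nu t\mathcal{K}}$. The matrix $\R(x,t)=W\R(x)W^{\dagger}$ depends on
the phases $\varphi_{m}=n_{m}\nu t$. It differs from Eq.~(\ref{Rodd}) by the same
change of basis on every site, so at each time it solves the YBE and has the
entangling properties found above. Following Refs.~\cite{ckg,sxw}, we hold $x$
fixed and define
\begin{equation}
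\hat H=i\hbar\,\frac{\partial\R(x,t)}{\partial t}\,\R^{\dagger}(x,t)
=\hbar\nu\,W\big(\mathcal{K}-\R(x)\mathcal{K}\R^{\dagger}(x)\big)W^{\dagger}.
\end{equation}
The gate $\Gamma=\sum_{m,n}\omega^{mn}|mn\rangle\langle mn|$ commutes with
$\mathcal{K}$, and it conjugates $X\otimes1$ and $1\otimes X$ into $u^{(1)}$ and
$u^{(2)}$. Hence $\R(x)=\Gamma(F\otimes F)\Gamma^{\dagger}$ with $F=f(X;x)$, and
the Hamiltonian splits into two copies of a one-qudit operator:
\begin{equation}
\hat H=\hbar\nu\,W\Gamma\,(H_{0}\otimes1+1\otimes H_{0})\,\Gamma^{\dagger}W^{\dagger},
\qquad H_{0}=K-FKF^{\dagger}.
\end{equation}
Choose an orthonormal basis with $H_{0}|e_{j}\rangle=\epsilon_{j}|e_{j}\rangle$
such that $K$ has no off-diagonal elements within any eigenspace of $H_{0}$. The
eigenstates and energies of $\hat H$ are
\begin{equation}
|E_{jk}\rangle=W(t)\,\Gamma\,|e_{j}\rangle|e_{k}\rangle,\qquad
E_{jk}=\hbar\nu(\epsilon_{j}+\epsilon_{k}).
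\end{equation}
These states return to themselves after the time $T=2\pi/\nu$, and their
connection is
$i\langle E_{jk}|\partial_{t}|E_{j'k'}\rangle
=\nu\langle e_{j}e_{k}|\mathcal{K}|e_{j'}e_{k'}\rangle$. Two distinct states of
equal energy differ either in both labels, or in one label within an eigenspace
of $H_{0}$. In both cases the connection between them vanishes. The holonomy
\cite{wz} is therefore diagonal even on degenerate levels, and the Berry phases
of the loop are
\begin{equation}\label{berry}
\gamma_{jk}=i\int_{0}^{T}\langle E_{jk}|\partial_{t}|E_{jk}\rangle\,dt
=\gamma_{j}+\gamma_{k},\qquad \gamma_{j}=2\pi\langle e_{j}|K|e_{j}\rangle .
\end{equation}
We evaluate them in two cases, with $x\neq1$ and all phases modulo $2\pi$.

\medskip\noindent\textbf{Example 1}: $d=3$, with $n_{0},n_{1},n_{2}$ not all
equal. Let $\bar n$ be their mean, and let $\mu_{2}$ and $\mu_{3}$ be their
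second and third central moments. The vectors
$|s\rangle=(|0\rangle+|1\rangle+|2\rangle)/\sqrt3$ and
$|s'\rangle=(K-\bar n)|s\rangle/\sqrt{\mu_{2}}$ are orthonormal. By
Eq.~(\ref{vartheta}), $F$ fixes $|s\rangle$ and multiplies its orthogonal
complement by $e^{i\vartheta}$, so
\begin{equation}
H_{0}=\sqrt{\mu_{2}}\,(1-e^{i\vartheta})|s'\rangle\langle s|+\mathrm{h.c.}
\end{equation}
Put $\zeta=|\sin(\vartheta/2)|=\sqrt3\,|1-x|/(2\sqrt{1-x+x^{2}})$. The
eigenvalues are $\epsilon_{0}=0$ and $\epsilon_{\pm}=\pm2\zeta\sqrt{\mu_{2}}$,
with $|e_{\pm}\rangle=[\,|s\rangle\pm(1-e^{i\vartheta})|s'\rangle/(2\zeta)\,]/\sqrt2$.
Using $\langle s'|K|s'\rangle=\bar n+\mu_{3}/\mu_{2}$ and
$\mathrm{Tr}\,K=3\bar n$, we find
\begin{equation}
\gamma_{\pm}=2\pi\Big(\bar n+\frac{\mu_{3}}{2\mu_{2}}\pm\zeta\sqrt{\mu_{2}}\Big),
\qquad \gamma_{0}=2\pi\Big(\bar n-\frac{\mu_{3}}{\mu_{2}}\Big).
\end{equation}
Equation (\ref{berry}) then gives all nine Berry phases of the system
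(\ref{R9}). The perfect tensor corresponds to $\zeta=\sqrt3/2$.

\medskip\noindent\textbf{Example 2}: any odd $d$, with $K=|0\rangle\langle0|$.
Now $H_{0}$ is the difference of the projectors onto $|0\rangle$ and
$F|0\rangle$. On the plane of these two vectors it is a spin-$\frac12$
Hamiltonian, and on the orthogonal complement both $H_0$ and $K$ vanish. Define
$\alpha\in[0,\pi/2)$ by
$\sin\alpha=|\langle0|F|0\rangle|=d^{-1}|\sum_{z}f(z;x)|$. Then
$\epsilon_{\pm}=\pm\cos\alpha$ and
$\langle e_{\pm}|K|e_{\pm}\rangle=(1\pm\cos\alpha)/2$, which gives
\begin{equation}
\gamma_{\pm}=\mp\pi(1-\cos\alpha),\qquad\gamma_{0}=0 .
\end{equation}
Up to sign, $\gamma_\pm$ is half the solid angle of a cone of half-angle
$\alpha$. The solid-angle form found in Ref.~\cite{sxw} for qutrits thus appears
in every odd dimension. At the perfect point $f(\omega^{m};0)=\eta^{m^{2}}$, and
the Gauss sum gives $\cos\alpha=\sqrt{1-1/d}$.

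\section{Summary}\label{sec4}

Products of commuting Fateev-Zamolodchikov and Hecke factors give, in every
dimension, a regular unitary solution of the YBE whose member $B=\R(0)$
generates all pure two-qudit states. For $d\not\equiv2\pmod4$, and in particular
for the $9\times9$ system, $B$ is a perfect tensor. Together with the case
$d=2$, this shows that in these dimensions Yang-Baxter gates attain the largest
entangling power of any unitary gate. The bound (\ref{nogo}) shows that a
regular solution can become perfect only in the limit of infinite additive
parameter. For odd $d$ the Berry phases of the associated Hamiltonian are sums
of two one-qudit terms, which we evaluated for general qutrit driving and for a
single driven phase in any odd dimension. One case is left open. For
$d=6,10,14,\dots$ our value $1-1/(d^{2}-1)$ is optimal among Clifford gates, but
we do not know whether a non-Clifford solution can exceed it.

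\appendix

\section{Proof of the star-triangle relation}

Equation (\ref{str}) is the star-triangle relation of Ref.~\cite{fz}, written
for a Weyl pair as in Ref.~\cite{fv}. We include a proof in our conventions.
Exchanging $u\leftrightarrow v$ and $x\leftrightarrow y$ leaves the equation
unchanged, so we may assume $uv=\omega vu$. Such a pair is a direct sum of copies
of the irreducible $d\times d$ pair, and it suffices to treat that one.

Write $F_{x}=f(u;x)$, $G_{x}=f(v;x)$ and $w=\eta vu$. From
$f(u;x)\,v=v\,f(\omega u;x)$, $u\,f(v;x)=f(\omega v;x)\,u$ and Eq.~(\ref{f}),
\begin{equation}
F_{x}(v+xw)=(xv+w)F_{x},\qquad G_{x}(w+xu)=(xw+u)G_{x}.
\end{equation}
In addition, $F_{x}$ commutes with $u$, and $G_{x}$ commutes with $v$.
Conjugating $J=v+yw+xyu$ by one factor at a time, we get
\begin{align*}
J&\xrightarrow{\ F_{y}\ }yv+w+xyu\xrightarrow{\ G_{xy}\ }yv+xyw+u
\xrightarrow{\ F_{x}\ }xyv+yw+u,\\
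J&\xrightarrow{\ G_{x}\ }v+xyw+yu\xrightarrow{\ F_{xy}\ }xyv+w+yu
\xrightarrow{\ G_{y}\ }xyv+yw+u.
\end{align*}
The unitary matrix $Q=(G_{y}F_{xy}G_{x})^{-1}F_{x}G_{xy}F_{y}$ therefore commutes
with $J$, and hence with $J^{\dagger}$.

At $(x,y)=(0,1)$ we have $J=v(1+\eta u)$, and
\[
\eta\,(J^{\dagger}J-2)-\eta^{-1}(JJ^{\dagger}-2)=(\omega-\omega^{-1})\,u .
\]
So the algebra generated by $J$ and $J^{\dagger}$ contains $u$. It also contains
$v$, because $1+\eta u$ is invertible for odd $d$. Only scalars commute with $J$
and $J^{\dagger}$ at this point. This is a maximal-rank condition on a linear
system, so it also holds nearby, and $Q$ is a scalar there. The entries of $Q$
are rational functions of $x,y$ without poles in the quadrant $x,y\ge0$, so $Q$
is a scalar on the whole quadrant. As $u$ and $v$ have the same spectrum,
$\det Q=1$, and the scalar is a $d$-th root of unity. It is continuous and equals
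$1$ at $x=y=1$. Hence $Q=1$, which is Eq.~(\ref{str}).

\end{document}
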